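# Kwon's Weyl type formula is the dual Cauchy identity with *d* extra letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon's Weyl type formula writes the characters $S_\lambda^{\mathcal A/\mathcal B}$ as alternating sums over cosets in an infinite symmetric group. Up to a monomial, these characters include the hook Schur polynomials. We prove the formula by one substitution: adjoin odd letters $-1/z_1,\dots,-1/z_d$ to one alphabet of the dual Cauchy identity, and take a coefficient. The Weyl group only records how the rows of a Jacobi–Trudi determinant are sorted. The argument treats all graded alphabets at once.

## 1. The theorem

An *alphabet* is an at most countable set of variables $X=X_0\sqcup X_1$, split into even and odd letters. We write $|x|$ for the parity of a letter and a prime for conjugation of partitions. The super Schur functions [BR] are
$$S_{\alpha/\eta}(X)=\sum_\nu s_{\nu/\eta}(X_0)\,s_{\alpha'/\nu'}(X_1).$$
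For alphabets $X$ and $Y$, put
$$H_X(t)=\sum_r h_r(X)t^r=\frac{\prod_{x\in X_1}(1+xt)}{\prod_{x\in X_0}(1-xt)},\qquad
\Delta(X,Y)=\frac{\prod_{|x|=|y|}(1-xy)}{\prod_{|x|\ne|y|}(1+xy)}.$$

Let $\mathbb Z^d_+$ be the set of weakly decreasing sequences of $d\ge1$ integers. For $\lambda\in\mathbb Z_+^d$, define
$$S_\lambda^{X/Y}=\sum_{\eta}S_{\lambda/\eta}(X)\,S_{0/\eta}(Y).\tag{1}$$
The sum is over $\eta\in\mathbb Z^d_+$ with $\eta_k\le\min(\lambda_k,0)$ for all $k$. A skew shape is unchanged when one constant is added to all entries of both sequences, so negative entries cause no difficulty.

Let $\mathcal W$ be the set of finitely supported permutations $w$ of $\mathbb Z$ whose inverse $v=w^{-1}$ is increasing on $\mathbb Z_{\le0}$ and on $\mathbb Z_{>0}$. Let $\ell(w)$ be the number of inversions. For every $j\in\mathbb Z$ put $\lambda'_j=\#\{k\le d:\lambda_k\ge j\}$. Given $w\in\mathcal W$, set
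$$\sigma_{1-j}=d-\lambda'_{v(j)}+v(j)-j\quad(j\le0),\qquad
\tau_j=\lambda'_{v(j)}-v(j)+j\quad(j\ge1).\tag{2}$$
Both $v(j)-j$ and $-\lambda'_{v(j)}$ weakly increase on each half of $\mathbb Z$. Hence $\sigma$ and $\tau$ weakly decrease. They are eventually zero, so they are partitions. Put $\lambda^{w,-}=\sigma'$ and $\lambda^{w,+}=\tau'$.

Finally, let $z=(z_1,\dots,z_d)$, $\delta=(d-1,\dots,0)$ and $a_\alpha=\det(z_i^{\alpha_j})$. The rational Schur polynomial is $s_\lambda(z)=a_{\lambda+\delta}/a_\delta$.

**Theorem** (Kwon [K, Theorem 3.10]). *For all alphabets $X,Y$ and all $\lambda\in\mathbb Z^d_+$,*
$$\Delta(X,Y)\,S_\lambda^{X/Y}=\sum_{w\in\mathcal W}(-1)^{\ell(w)}S_{\lambda^{w,+}}(X)\,S_{\lambda^{w,-}}(Y).\tag{W}$$
*Moreover,*
$$\prod_{k=1}^dH_X(z_k)H_Y(1/z_k)=\sum_{\lambda\in\mathbb Z^d_+}S_\lambda^{X/Y}\,s_\lambda(z).\tag{C}$$

*Agreement with the notation of [K].* Take $X=\mathbf x_{\mathcal A}$ and $Y=\mathbf x_{\mathcal B}^{-1}$. Kwon's pairs of skew shapes are those of (1), translated $p$ columns to the right. He indexes coordinates by $\mathbb Z\setminus\{0\}$, and we have renamed each negative index $i$ as $i+1$. His $\mathcal W$ then becomes ours. His vectors $\mu=(\lambda+(p^d))'$ and $\delta_{p,q}$ have coordinates $\lambda'_j$ and $q-j$ at position $j$. So (2) is his definition $w\circ\lambda=w(\mu+\delta_{p,q})-\delta_{p,q}-d\mathbf 1_p^-$, written in coordinates.

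## 2. Earlier proofs, and what is new

Cheng and Zhang [CZ] obtained (W) for hook Schur polynomials from a Kostant type cohomology formula. For finite even alphabets, (W) is a form of Enright's character formula [E]. Later derivations use Kostant homology for $\widehat{\mathfrak{gl}}_\infty$ together with Howe duality [CK, CKW], or, in the hook case, a BGG type resolution [CKL].

The simplest earlier proof of the general theorem that I know is Kwon's. It proves a special case and then transports it, in five stages:

1. Split the Weyl character formula for $\mathfrak{gl}_{p+q}$ along parabolic cosets [K, Lemma 3.4].
2. Use branching and complementation in a rectangle to obtain (W) for finite odd alphabets [K, Lemma 3.5].
3. Obtain (C) in that case from the dual Cauchy identity, and let $p,q\to\infty$ [K, Proposition 3.6].
4. Apply the involution $\omega$ to both alphabets [K, Proposition 3.7].
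5. Split the alphabets, apply $\omega$ to their odd parts, and specialize [K, Theorem 3.10].

**What is new here is the proof.** It replaces this chain by a direct computation (Step 2 below) of the identity
$$\boxed{\ \Delta(X,Y)\,S^{X/Y}_\lambda=\sum_{\sigma}(-1)^{|\sigma|}\,S_{(\lambda,\sigma)}(X)\,S_{\sigma'}(Y).\ }\tag{$*$}$$
Here $\sigma$ runs over all partitions, and $S_{(\lambda,\sigma)}$ is the Jacobi–Trudi determinant of the concatenated sequence $(\lambda_1,\dots,\lambda_d,\sigma_1,\sigma_2,\dots)$. Sorting its rows turns $(*)$ into (W), term by term.

The proof uses no character formula for $\mathfrak{gl}_{p+q}$, no coset factorization, no complementation of Schur polynomials and no limit in the number of letters. No special case of the theorem is proved first. Besides elementary facts on determinants, its only inputs are the Jacobi–Trudi and dual Cauchy identities.

The individual devices are classical. Step 1 is Gessel's Cauchy–Binet argument [G]; see [GT] for Toeplitz minors. Kwon obtains the resulting determinant by another route [K, Proposition 3.17]. Equation (6) is the iterated form of Bernstein's creation formula ([Z], [M, I.5, Example 29]), and we reprove it in one line. Concatenating and sorting is how Bott's algorithm enters the resolutions of Lascoux [L] and Sam–Snowden–Weyman [SSW], whose Euler characteristics are sums of the same kind as $(*)$. I know of no earlier derivation of Kwon's theorem by the substitution used here.

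## 3. The proof

We work with formal power series in the letters of $X$ and $Y$, whose coefficients are Laurent polynomials in the auxiliary variables. Every infinite sum over integer sequences or partitions below has finitely many nonzero terms in each total degree in $X,Y$.

### Standard identities

We use the Jacobi–Trudi and dual Cauchy identities in the forms
$$S_{\alpha/\eta}(X)=\det\big(h_{\alpha_i-\eta_j-i+j}(X)\big)_{i,j=1}^n,\tag{JT}$$
$$\Delta(X,Y)=\sum_\sigma(-1)^{|\sigma|}S_\sigma(X)\,S_{\sigma'}(Y).\tag{DC}$$
In (JT), $\alpha$ and $\eta$ are partitions with at most $n$ parts, and the determinant vanishes unless $\eta\subseteq\alpha$.

These are the textbook identities [M, I, (5.4) and (4.3′)], evaluated on graded alphabets. Indeed, by its definition $S_{\alpha/\eta}(X)$ is the image of $s_{\alpha/\eta}$ under the ring homomorphism
$$p_r\mapsto\sum_{x\in X_0}x^r-\sum_{x\in X_1}(-x)^r,$$
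which sends $h_r$ to $h_r(X)$. Under the homomorphisms for $X$ and $Y$, the kernel $\exp(-\sum_r p_r\otimes p_r/r)=\sum_\sigma(-1)^{|\sigma|}s_\sigma\otimes s_{\sigma'}$ goes to $\Delta(X,Y)$.

For an arbitrary $\alpha\in\mathbb Z^n$, define $S_\alpha(X)=\det(h_{\alpha_i-i+j}(X))$. Appending a zero to $\alpha$ adds a last row $(0,\dots,0,1)$ and does not change the value.

For a series $f(t)=\sum_{r\in\mathbb Z} f_rt^r$, put
$$V_f(t_1,\dots,t_n)=\prod_{i<j}(1-t_j/t_i)\prod_if(t_i).$$
By Vandermonde's formula, $V_f=\det\big(t_i^{\,i-j}f(t_i)\big)$. Row $i$ involves only $t_i$, so the coefficient of $t^\alpha$ is
$$[t^\alpha]\,V_f=\det(f_{\alpha_i-i+j})\qquad(\alpha\in\mathbb Z^n).\tag{3}$$
In particular, $[t^\alpha]\,V_{H_X}=S_\alpha(X)$.

### Step 1. Proof of (C)

Let $g(t)=H_X(t)H_Y(1/t)$. Then
$$g_{\lambda_i-i+j}=\sum_{r\in\mathbb Z}h_{\lambda_i-i-r}(X)\,h_{-j-r}(Y).$$
Apply the Cauchy–Binet formula, writing the intermediate indices $r_1>\dots>r_d$ as $r_k=\eta_k-k$. By (3), (JT) and (1),
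$$[z^\lambda]\,V_g(z)=\det(g_{\lambda_i-i+j})=\sum_{\eta}S_{\lambda/\eta}(X)S_{0/\eta}(Y)=S^{X/Y}_\lambda.\tag{4}$$
The series $z^\delta V_g(z)=a_\delta\prod_kg(z_k)$ is alternating in $z$. By (4), it therefore equals $\sum_{\lambda\in\mathbb Z^d_+} S_\lambda^{X/Y}a_{\lambda+\delta}$. Dividing by $a_\delta$ gives (C).

### Step 2. Proof of $(*)$

Let $\widetilde X$ be $X$ with the $d$ odd letters $-1/z_1,\dots,-1/z_d$ adjoined. Directly from the definitions,
$$H_{\widetilde X}(t)=H_X(t)\prod_k(1-t/z_k),\qquad
\Delta(\widetilde X,Y)=\Delta(X,Y)\prod_kH_Y(1/z_k).\tag{5}$$
Identity (DC) applies to $\widetilde X$, because in each degree in $Y$ it is polynomial in the added letters.

Let $\sigma$ be a partition with at most $n$ parts, and let $u=(u_1,\dots,u_n)$. The first equation of (5) gives
$$V_{H_X}(z,u)=V_{H_X}(z)\,V_{H_{\widetilde X}}(u).$$
Take the coefficient of $z^\lambda u^\sigma$, using (3):
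$$S_{(\lambda,\sigma)}(X)=[z^\lambda]\ V_{H_X}(z)\,S_\sigma(\widetilde X).\tag{6}$$
Multiply by $(-1)^{|\sigma|}S_{\sigma'}(Y)$ and sum over $\sigma$. By (DC), then (5), then (4),
$$\begin{aligned}
\sum_\sigma(-1)^{|\sigma|}S_{(\lambda,\sigma)}(X)S_{\sigma'}(Y)
&=[z^\lambda]\ V_{H_X}(z)\,\Delta(\widetilde X,Y)\\
&=\Delta(X,Y)\,[z^\lambda]\,V_g(z)\\
&=\Delta(X,Y)\,S_\lambda^{X/Y}.
\end{aligned}$$

### Step 3. Sorting rows turns $(*)$ into (W)

Pad a sequence $\alpha$ with zeros, and call the numbers $\alpha_k-k$ for $k\ge1$ its *labels*. Row $k$ of the determinant $S_\alpha$ depends only on the $k$th label. So $S_\alpha$ vanishes if two labels coincide, and changes sign if two labels are exchanged. The labels of $(\lambda,\sigma)$ form two strictly decreasing runs: first the $\lambda_k-k$, then the $\sigma_i-d-i$.

Put $c(j)=j-1-\lambda'_j$ for $j\in\mathbb Z$. Since $\lambda_k\ge j$ exactly when $k\le\lambda'_j$, we have
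$$\lambda_k-k>c(j)\ \text{ if }k\le\lambda_j',\qquad \lambda_k-k<c(j)\ \text{ if }\lambda'_j<k\le d.\tag{7}$$
The function $c$ is strictly increasing. It equals $j-1$ for $j\gg0$ and $j-1-d$ for $j\ll0$, so it omits exactly $d$ integers. By (7), these are the $\lambda_k-k$. In terms of $c$, definition (2) reads
$$c(v(1-i))=\sigma_i-d-i,\qquad c(v(j))=j-1-\tau_j\qquad(i,j\ge1).\tag{8}$$

*The surviving terms.* The labels of $(\lambda,\sigma)$ are distinct exactly when every $\sigma_i-d-i$ is a value of $c$. In that case the first equation of (8) determines an increasing map $v$ on $\mathbb Z_{\le0}$, with $v(j)=j$ for $j\ll0$. List the unused integers in increasing order as $v(1),v(2),\dots$. Counting in a large interval shows that $v(j)=j$ for $j\gg0$, so $v^{-1}\in\mathcal W$. Thus $w\mapsto\sigma$ is a bijection from $\mathcal W$ onto the set of partitions $\sigma$ for which the labels are distinct. All other terms of $(*)$ vanish.

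*The shape.* By (8), the labels of $(\lambda,\sigma)$ are the integers not of the form $j-1-\tau_j$ with $j\ge1$. These are also the labels of $\tau'$: apply the description of the image of $c$ with $\tau'$ in place of $\lambda$, or see [M, I, (1.7)]. Hence $S_{(\lambda,\sigma)}=\pm S_{\tau'}$.

*The sign.* By (7), the label $c(v(j))$ in the second run exceeds exactly $d-\lambda'_{v(j)}$ labels of the first run. By (2), the number of adjacent exchanges needed to sort the labels is therefore
$$\sum_{j\le0}\big(d-\lambda'_{v(j)}\big)=|\sigma|-\sum_{j\le0}\big(v(j)-j\big)=|\sigma|-\ell(w).$$
For the last equality, note that $v$ interleaves two increasing sequences. Each inversion involves exactly one index $j\le0$, and that index lies in $v(j)-j$ inversions.

It follows that
$$(-1)^{|\sigma|}S_{(\lambda,\sigma)}(X)\,S_{\sigma'}(Y)=(-1)^{\ell(w)}S_{\lambda^{w,+}}(X)\,S_{\lambda^{w,-}}(Y).$$
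So $(*)$ is (W), and the theorem is proved. $\qquad\blacksquare$

## 4. Two illustrations

**A small case.** Take $d=1$ and $\lambda=(0)$. Then $S_{(0,\sigma)}=0$ whenever $\sigma_1=1$, while
$$S_{(0,2)}=-S_{11},\qquad S_{(0,3)}=-S_{21},\qquad S_{(0,2,1)}=-S_{111}.$$
So $(*)$ begins
$$\Delta(X,Y)\sum_{r\ge0}h_r(X)h_r(Y)=1-S_{11}(X)S_{11}(Y)+S_{21}(X)S_{111}(Y)+S_{111}(X)S_{21}(Y)+\cdots.$$
These are the four terms of (W) with $\ell(w)\le2$.

**Hook Schur polynomials.** Let $S_\kappa(x|y)$ be the hook Schur polynomial in even letters $x_1,\dots,x_m$ and odd letters $y_1,\dots,y_n$. Choose $d\ge\max(\kappa_1,1)$ and put $\lambda=\kappa'-(m^d)$. Let $X=\{y_j\}$ be even and let $Y=\{1/x_i\}$ be odd. Then
$$g(t)=(x_1\cdots x_m)^{-1}\,t^{-m}\,\frac{\prod_i(1+x_it)}{\prod_j(1-y_jt)}.$$
The fraction is the generating series of the elementary functions $e_r(x|y)$. By (4) and the dual Jacobi–Trudi identity $S_\kappa=\det(e_{\kappa'_i-i+j})$ [M, I, (3.5)], we get $S_\kappa(x|y)=(x_1\cdots x_m)^dS_\lambda^{X/Y}$. Thus (W) gives
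$$S_\kappa(x|y)=(x_1\cdots x_m)^d\prod_{i,j}(1+y_j/x_i)\sum_{w\in\mathcal W}(-1)^{\ell(w)}s_{\lambda^{w,+}}(y)\,s_{(\lambda^{w,-})'}(x^{-1}).$$
This is the Cheng–Zhang expansion in characters of Kac modules ([CZ], [K, Theorem 4.3]).
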